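\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\C}{\mathcal C}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Wr}{\mathsf W}
\newcommand{\Sg}{\mathsf{Sg}}
\newcommand{\Aut}{\mathsf A}
\newcommand{\sub}[1]{\langle #1\rangle}

\begin{document}

\title[Bloom Monads and Iteration without Parameters]{Bloom Monads and the Laws of\\ Iteration without Parameters}
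\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Bloom monad, corecursive monad, iteration theory, Conway theory, Krohn--Rhodes theorem}

\begin{abstract}
Ad\'amek, Haddadi and Milius introduced Bloom monads as the counterpart of iteration theories for recursion without parameters, and left their axiomatization open. We prove that they are precisely the finitary monads with a functorial choice of solutions obeying two special cases of the Beki\'c identity. The laws listed previously are incomplete. Over sets we then study the equational logic based on these two laws. The identity of a finite monoid follows from the identities of other monoids iff it divides an iterated wreath product of them. A set of valid identities is complete iff it fails in each of certain explicit theories, one for every Krohn--Rhodes prime. And the identity of the flip-flop holds iff the solutions come from a Conway theory. In particular, the solutions of every Bloom monad on sets come from an iteration theory, although not always from an Elgot theory.
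\end{abstract}

\maketitle

\section{Introduction}

The laws obeyed by canonical solutions of recursive equations, such as least solutions in Domain Theory, are well understood when the equations may contain parameters. They are collected in the iteration theories of S.~Bloom and Z.~\'Esik \cite{be}, see also \cite{sp}. Extending D.~Krob's solution \cite{krob} of a problem of J.~H.~Conway \cite{conway}, \'Esik \cite{e99} axiomatized iteration theories by the three Conway identities and one identity for every finite simple group. And J.~Ad\'amek, S.~Milius and J.~Velebil \cite{amv11} proved that the functorial iteration theories, called Elgot theories, are monadic over finitary functors. Parameters are essential in all of this work, because they allow a system to be solved one variable at a time.

Equations without parameters lead to the corecursive algebras of V.~Capretta, T.~Uustalu and V.~Vene \cite{cuv}. J.~Ad\'amek, M.~Haddadi and S.~Milius \cite{ahm} constructed free finitary corecursive monads, and they defined \emph{Bloom monads} as the Eilenberg--Moore algebras for that construction. They listed five laws of Bloom monads and asked whether the list is complete. More broadly, they asked what takes the place of iteration theories when parameters are absent. In the present paper we answer both questions.

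The list is not complete. What is missing are the two cases in which a group $y$ of variables can be removed from a system without introducing parameters:
\[
\begin{aligned}x&=f(x,y)\\ y&=g(x)\end{aligned}
\qquad\qquad\text{and}\qquad\qquad
\begin{aligned}x&=f(x,y)\\ y&=g(y).\end{aligned}
\]
In the first case $y$ can be replaced by $g(x)$, and in the second by the solution of $y=g(y)$. We speak of an \emph{elimination monad} if these steps, and renamings of variables, preserve the chosen solutions. We prove, over every hyper-extensive category, that
\[
\text{Bloom monads}\;=\;\text{functorial elimination monads}
\]
(Theorem~\ref{t:bloom}).

Functoriality is an implication, and for monads on sets we next determine which identities can replace it. Every finite monoid $N$ has an associated identity $\Gamma(N)$, read in vector form. We prove that in elimination monads $\Gamma(N)$ follows from the identities of a class $\N$ of monoids iff $N$ divides an iterated wreath product of members of $\N$ (Theorem~\ref{t:wreath}). Thus the primes of K.~Krohn and J.~Rhodes \cite{kr}, that is, the finite simple groups \emph{and the flip-flop monoid}, yield a complete axiomatization. In fact we characterize all complete axiomatizations. For every prime $P$ we construct a theory $B_P$ such that an arbitrary set of valid identities implies $\Gamma(P)$ iff it fails in $B_P$ (Theorem~\ref{t:split}).

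The flip-flop needs no axiom of its own in iteration theories. We prove that its identity is exactly what parameters contribute: the solutions of an elimination monad come from a Conway theory iff that identity holds (Theorem~\ref{t:conway}). Consequently, every Bloom monad on sets has a morphism into an iteration theory which is bijective on closed terms. With Elgot theories in place of iteration theories this is false (Theorem~\ref{t:elgot}).

The closest earlier results concern Conway theories. The free ones were described by L.~Bern\'atsky and Z.~\'Esik \cite{bere} in terms of aperiodic simulations, and \'Esik determined the strength of group identities and automaton identities relative to the Conway identities \cite{e99,e00,e17}. The automaton identities, and the idea of proving completeness along a Krohn--Rhodes decomposition, are taken from the work of Conway, Krob and \'Esik. Their results do not apply directly, since an elimination monad has no operation with parameters and, as we show, need not come from one.

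\section{Elimination Monads}

In this section and the next one $\A$ is a \emph{hyper-extensive} category \cite{abmv}: it is locally finitely presentable, and its objects are coproducts of connected objects. Examples are sets, posets and presheaf categories. We abbreviate ``finitely presentable'' to fp. Since $\A$ is extensive, a summand $X_1$ of an fp object $X$ is fp. Indeed, $\A(X_1,Z)$ is the fibre of $\A(X,Z+1)\to\A(X,1+1)$ over the characteristic morphism of $X_1$, so it is finitary in $Z$.

\begin{nota}
Let $(S,\eta,\mu)$ be a finitary monad. We suppress coproduct injections, so that a morphism into $SY$ or $S0$ also counts as a morphism into $S(X+Y)$. For $f:V\to S(X+Y)$ and $g:Y\to SX$ we denote by
\[
f\sub g=\mu_X\cdot S[\eta_X,g]\cdot f:V\to SX
\]
the result of substituting $g$ into $f$. A \emph{system} is a morphism $e:X\to SX$ with $X$ fp.
\end{nota}

\begin{defi}
A \emph{dagger} on $S$ assigns to every system $e:X\to SX$ a morphism $e^\dagger:X\to S0$, its \emph{solution}, satisfying the fixpoint identity $e^\dagger=e\sub{e^\dagger}$. We consider the following laws, where $X$ and $Y$ are fp and $f:X\to S(X+Y)$.
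\begin{itemize}
\item[(F)] \emph{Functoriality}: if $Sh\cdot e=\bar e\cdot h$, then $e^\dagger=\bar e^\dagger\cdot h$.
\item[(R)] \emph{Renaming}: the same for isomorphisms $h$ only.
\item[(E)] \emph{Elimination}: $[f,g]^\dagger\cdot\mathsf{inl}=(f\sub g)^\dagger$ for all $g:Y\to SX$.
\item[(C)] \emph{Compositionality}: $[f,g]^\dagger=[(f\sub{g^\dagger})^\dagger,g^\dagger]$ for all $g:Y\to SY$.
\end{itemize}
An \emph{elimination monad} is a finitary monad with a dagger satisfying (R), (E) and (C). It is \emph{functorial} if (F) holds. \emph{Morphisms} are monad morphisms $\varphi$ preserving the dagger: $\varphi_0\cdot e^\dagger=(\varphi_X\cdot e)^\dagger$.
\end{defi}

In the situation of (C) we call $Y$ a \emph{subsystem}. Thus a subsystem has the same solution on its own as inside the whole system. In the situation of (E), the fixpoint identity determines the solution on $Y$ from that on $X$.

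\begin{rem}\label{r:list}
The laws listed in \cite[Section~8]{ahm} are the fixpoint identity, functoriality and the following three. They hold in every functorial elimination monad.
\begin{enumerate}
\item The \emph{parameter identity} says that the solution in $SY$ is the image of the solution in $S0$. We take this as the definition of solutions in $SY$.
\item \emph{Dinaturality} says that $(f\sub g)^\dagger=f\sub{(g\sub f)^\dagger}$ for $f:X\to SY$ and $g:Y\to SX$. The two sides result from eliminating $Y$ and $X$, respectively, from $[f,g]$.
\item \emph{Double iteration}, and more generally $n$-fold iteration, says that $(e^n)^\dagger=e^\dagger$, where $e^1=e$ and $e^{n+1}=e^n\sub e$. Take $n$ copies of $e$, each referring to the variables of the cyclically next one. By (F) each copy has the solution $e^\dagger$, and eliminating all copies but one leaves $e^n$.
\end{enumerate}
\end{rem}

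\begin{thm}\label{t:incomplete}
The list of \cite{ahm} is incomplete for $\A=\Set$. Even with $n$-fold iteration for all $n$, the list together with \textup{(C)} does not imply \textup{(E)}, and the list together with \textup{(E)} does not imply \textup{(C)}.
\end{thm}

\begin{proof}
Let $SX$ consist of the finite subsets of $\mathbb N\times X+\{c,d\}$. The unit is $x\mapsto\{(0,x)\}$, and substitution takes unions, adds the numbers and keeps the constants $c,d$. A system is a finite graph with edges weighted in $\mathbb N$ and vertices labelled by subsets of $\{c,d\}$. Let $L(x)$ be the union of the labels of the vertices reachable from $x$, including $x$ itself.

(a) Call an infinite path with weights $w_1,w_2,\dots$ \emph{oscillating} if $(w_1+\dots+w_n)/n$ does not converge. Let $e^\dagger(x)$ be $L(x)$, with $c$ added if an oscillating path starts in $x$. Oscillation does not depend on a finite prefix, and this gives the fixpoint identity and (C). Coalgebra homomorphisms preserve labels, and they preserve and lift weighted paths, so (F) holds. Since the weights are bounded, oscillation is not affected by grouping the edges into blocks of length $n$, nor by shifting the blocks. This gives $n$-fold iteration and dinaturality. However, the system
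\[
x=\{(1,x),(1,y)\},\qquad y=\{(0,x)\}
\]
has an oscillating path, whereas eliminating $y$ yields $x=\{(1,x)\}$, which has none. So (E) fails.

(b) Now let $e^\dagger(x)$ be $L(x)$, with $c$ added if an infinite path starts in $x$, and with $d$ added if there is such a path with $c\in L(v)$ for all its vertices $v$. The fixpoint identity and (F) hold as before. So does (E), because every infinite path visits $X$ infinitely often and $L$ decreases along paths. By Remark~\ref{r:list} the whole list holds. But in the system
\[
x=\{(0,x),(0,y)\},\qquad y=\{(0,y)\}
\]
both variables have the solution $\{c\}$, whereas $x=\{(0,x),c\}$ has the solution $\{c,d\}$. So (C) fails.

Both (E) and (C) hold in Bloom monads by Theorem~\ref{t:bloom} below.
\end{proof}

\begin{lem}\label{l:bot}
Let $S$ be an elimination monad, and assume that $S$ is functorial or that $\A=\Set$. Then there is a unique $\bot:1\to S0$ with $(\eta_X\cdot u)^\dagger=\bot\cdot{!}$ for all $u:X\to X$ with $X$ fp. It is preserved by morphisms.
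\end{lem}

\begin{proof}
The object $1$ is the colimit of the diagram of all fp objects. This gives uniqueness and preservation. If $S$ is functorial, the morphisms $\eta_X^\dagger$ form a cocone of that diagram, which induces $\bot$. For a general $u$ apply (F) to the coequalizer of $u$ and $\mathrm{id}_X$.

In $\Set$ let $\bot$ be the solution of $x=x$. Eliminate variables with $u(x)\ne x$, one at a time, as long as there are any. Every remaining variable forms a subsystem $x=x$.
\end{proof}

\section{Bloom Monads}

In this section we prove that the free finitary corecursive monads are the free functorial elimination monads. The characterization of Bloom monads then follows from Beck's Theorem.

\begin{rem}\label{r:recall}
Let $H$ be a finitary endofunctor and $K=H+1$. We recall the following from \cite[Sections 7 and 8]{ahm}.
\begin{enumerate}
\item The coalgebras $z:Z\to KZ$ with $Z$ fp form a filtered diagram. Its colimit $R$, with injections $z^\sharp:Z\to R$, satisfies $R\cong KR$, and $z^\sharp$ is the unique coalgebra-to-algebra morphism into $R$.
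\item A \emph{finitary Bloom algebra} is a $K$-algebra with a choice, compatible with coalgebra homomorphisms, of a coalgebra-to-algebra morphism from every such $z$. These are the Eilenberg--Moore algebras for a finitary monad $M=M_H$. Here $MY$ is the coproduct, in the category of $K$-algebras, of $R$ and the free algebra on $Y$. In particular $M0=R$.
\item We have $M=KM+\mathrm{Id}$, with the algebra structure $\delta$ and the unit $\eta$ as injections. The monad $M$ is the free finitary corecursive monad on $K$, with the universal arrow $\kappa=\delta\cdot K\eta$. The summand $1$ of $K$ yields $\bot:1\to M0$.
\item For a system $e:X\to MX$ define summands $X=X_0\supseteq X_1\supseteq\cdots$, the \emph{derived subobjects}, by letting $X_{n+1}$ be the preimage under $e$ of $X_n\subseteq X\subseteq MX$. This chain becomes constant after finitely many steps \cite[Lemma~6.4]{abmv}. The system has a unique solution which is $\bot$ on the last member of the chain. It is called \emph{strict}, and we take it as the dagger of $M$.
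\item The assignment $H\mapsto M_H$ is a monad $\mathcal M^*$ on the category of finitary endofunctors. Its unit is the restriction of $\kappa$ to $H$, and the Kleisli extension of $H\to M_{H'}$ is the extension to a monad morphism $M_H\to M_{H'}$ preserving strict solutions. A \emph{Bloom monad} is an Eilenberg--Moore algebra for $\mathcal M^*$.
\end{enumerate}
Preservation of strict solutions in (e) is left implicit in \cite{ahm}. It is needed for the extension to be unique, and it is the convention used for Elgot monads in \cite{amv11}.
\end{rem}

\begin{lem}\label{l:M}
$M$ is a functorial elimination monad.
\end{lem}

\begin{proof}
Let $\mathbb R$ be the free iterative monad on $K$, for which $\mathbb R0=R$, see \cite{amv06}. By \cite{amv10} its strict solutions, which exist also for systems with parameters, satisfy functoriality, the parameter identity and the Beki\'c identity. The last one says that $[f,g]$ can be solved by first solving $g$, with $X$ as parameters, and substituting the result into $f$. The first step returns $g$ in the situation of (E), and $g^\dagger$ in that of (C). Thus $\mathbb R$ satisfies (F), (E) and (C).

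Since $\mathbb R$ is finitary corecursive, the freeness of $M$ yields a monad morphism $\iota:M\to\mathbb R$ of the form $\iota'+\mathrm{Id}$. The component $\iota_0$ is an endomorphism of the algebra $R$, hence the identity by Remark~\ref{r:recall}(a). Therefore $e$ and $\iota_X\cdot e$ have the same solutions in $R$. By extensivity they have the same derived subobjects. Thus $e^\dagger=(\iota_X\cdot e)^\dagger$, and $M$ inherits the three laws.
\end{proof}

The next proposition is formulated so that it also applies to non-functorial monads on sets.

\begin{prop}\label{p:free}
Let $S$ be as in Lemma~\ref{l:bot}, and let $\lambda:H\to S$ be a natural transformation, extended to $\lambda:K\to S$ by $\bot$. Assume that
\begin{equation}\label{eq:flat}
(\lambda_Z\cdot z)^\dagger=(\lambda_{Z'}\cdot z')^\dagger\cdot h
\end{equation}
for all homomorphisms $h:(Z,z)\to(Z',z')$ of $K$-coalgebras on fp objects. Then $\lambda$ extends to a unique morphism $\hat\lambda:M\to S$ of elimination monads.
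\end{prop}

\begin{proof}
(1) Every Eilenberg--Moore algebra $\alpha:SA\to A$ is a $K$-algebra via $\alpha\cdot\lambda_A$. The composites of $(\lambda_Z\cdot z)^\dagger$ with the unique homomorphism $S0\to A$ make it a finitary Bloom algebra, by the fixpoint identity and \eqref{eq:flat}. This defines a functor over $\A$, hence a monad morphism $\hat\lambda:M\to S$. Its component $\hat\lambda_Y$ is the unique homomorphism of Bloom algebras with $\hat\lambda_Y\cdot\eta_Y=\eta_Y$. In particular $\hat\lambda\cdot\kappa=\lambda$.

Any morphism of elimination monads that extends $\lambda$ on $H$ preserves $\bot$, so it extends $\lambda$ on $K$. Its components are therefore homomorphisms of $K$-algebras, and they preserve the solutions of the systems $\kappa_Z\cdot z$. Hence it equals $\hat\lambda$.

(2) Call a system $e$ of $M$ \emph{good} if $\hat\lambda_0\cdot e^\dagger=(\hat\lambda_X\cdot e)^\dagger$. It remains to prove that all systems are good. The systems $\kappa_Z\cdot z$ are good by (1), and the systems $\eta_X\cdot u$ are good by Lemma~\ref{l:bot}. Moreover $\hat\lambda$ commutes with substitution, and both monads satisfy (E) and (C). Hence, in the situation of (E), the system $[f,g]$ is good iff $f\sub g$ is. In that of (C), it is good iff $g$ and $f\sub{g^\dagger}$ are.

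(3) Let $e$ factorize through $[\kappa_X,\eta_X]:KX+X\to MX$. We use induction on the least $n\ge1$ with $X_n=X_{n+1}$. Write $X=G+X_1$.

If $n=1$, then $e=[\kappa_X\cdot g,\eta_{X_1}\cdot u]$ for some $g:G\to KX$ and $u:X_1\to X_1$. Put $z=[g,\bot\cdot{!}]:X\to KX$. In both $e$ and $\kappa_X\cdot z$ the summand $X_1$ is a good subsystem with the solution $\bot$, and the two systems agree on $G$. As $\kappa_X\cdot z$ is good, so is $e$.

If $n>1$, write $X_1=D+X_2$. Then $e$ takes $D$ to variables in $G$, so $D$ can be eliminated. The result is a system of the same kind on $G+X_2$, whose derived subobjects from the first one on are $X_2,X_3,\dots$. It is good by induction, hence so is $e$.

(4) Put $V_0X=R+X$ and $V_{n+1}X=KV_nX+X$. These objects form a chain whose first morphism is $R+X\cong KR+X\to K(R+X)+X$. Since $K$ is finitary, its colimit is a $K$-algebra, and homomorphisms from it correspond, by recursion on $n$, to pairs consisting of a homomorphism from $R$ and a morphism from $X$. So the colimit is $MX$, and every system $e$ factorizes through some $V_nX$ with $n\ge1$. We use induction on $n$.

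Let $n=1$. By Remark~\ref{r:recall}(a) there are $z:Z\to KZ$ with $Z$ fp and $f:X\to K(Z+X)+X$ such that $e=f\sub{z^\sharp}$, where we omit $\kappa$ and $\eta$. The system $[f,z]$ is good by (3), so $e$ is good by (C).

Let $e$ factorize through $V_{n+1}X=KV_nX+X$. Since $K(-)+X$ is finitary, we have $e=f\sub g$ for some $f:X\to KY+X$ and $g:Y\to V_nX$ with $Y$ fp. The system $[f,g]$ factorizes through $V_n(X+Y)$. It is good by induction, so $e$ is good by (E).
\end{proof}

\begin{thm}\label{t:bloom}
For every hyper-extensive category, the category of Bloom monads is isomorphic, over finitary endofunctors, to the category of functorial elimination monads.
\end{thm}

\begin{proof}
Condition \eqref{eq:flat} follows from (F). So by Lemma~\ref{l:M} and Proposition~\ref{p:free}, the forgetful functor from functorial elimination monads to finitary endofunctors has the left adjoint $H\mapsto M_H$, and the induced monad is $\mathcal M^*$. We verify the hypothesis of Beck's Theorem.

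Let $\varphi,\psi:S\to T$ be morphisms. Let $q:T\to Q$, $s:Q\to T$ and $t:T\to S$ be natural transformations between finitary functors with
\[
q\varphi=q\psi,\qquad qs=\mathrm{id},\qquad\varphi t=\mathrm{id},\qquad\psi t=sq .
\]
Finitary monads are monadic over finitary endofunctors \cite{lack}. So $Q$ has a unique monad structure making $q$ a monad morphism, and $q$ is a coequalizer of monads. The only dagger on $Q$ that $q$ can preserve is $e^\dagger=q(se)^\dagger$. And $q$ does preserve it, since for a system $e$ of $T$ we have
\[
(qe)^\dagger=q(sqe)^\dagger=q(\psi te)^\dagger=q\psi(te)^\dagger=q\varphi(te)^\dagger=qe^\dagger .
\]
Every instance in $Q$ of the fixpoint identity, (F), (E) or (C) is the image under $q$ of an instance in $T$: compose the given data with $s$, whose naturality preserves the premise of (F). So $Q$ is a functorial elimination monad. Finally, if $r$ is a monad morphism such that $rq$ preserves the dagger, then $re^\dagger=rq(se)^\dagger=(re)^\dagger$. Thus $q$ is a coequalizer of functorial elimination monads.
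\end{proof}

\section{Automaton Identities}

From now on $\A=\Set$. We say \emph{theory} for a finitary monad $T$ and \emph{terms} for the elements of $TX$. The elements of $T0$ are the \emph{closed} terms. In this section we replace functoriality by identities.

\begin{defi}\hfill
\begin{enumerate}
\item An \emph{identity} is an equation between expressions built from operation symbols and variables by substitution, tupling and the dagger of systems. A theory satisfies it if it holds for every interpretation of the symbols by terms. It is \emph{valid} if it holds for least fixpoints of continuous functions on every cpo with a least element.
\item For a finite nonempty set $I$, the \emph{matrix power} $T^{[I]}$ is the theory with $T^{[I]}X=(T(I\times X))^I$. Its systems on $X$ are the systems of $T$ on $I\times X$, so it inherits the dagger and the laws (R), (E) and (C). An identity holds in $T$ \emph{in vector form} if it holds in all matrix powers of $T$.
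\item An identity \emph{follows from} a set $E$ of identities if it holds in vector form in all elimination theories satisfying $E$ in vector form. A set of valid identities is \emph{complete} if every valid identity follows from it.
\end{enumerate}
\end{defi}

The vector form is what an identity means in a cartesian category, where a variable may stand for a tuple, cf.~\cite{e17}. It amounts to one ordinary identity for every $I$, and these are valid if the given one is.

\begin{rem}\label{r:valid}
An identity over a signature $\Sigma$ is valid iff its two sides denote the same $(\Sigma+\{\bot\})$-trees, see \cite{be}. For the polynomial functor $H_\Sigma$, the theory $M_{H_\Sigma}$ consists of the rational trees with finitely many leaves labelled by variables \cite{ahm}, and its strict solutions are the least ones. So an identity is valid iff it holds in $M_{H_\Sigma}$ when every symbol is interpreted by itself. In particular (R), (E) and (C) are valid.
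\end{rem}

An \emph{automaton} is a finite nonempty set $Q$ of states with a right action of a finite alphabet $A$. We write $\Sg(Q)$ for the semigroup of maps induced by nonempty words. A transformation monoid is an automaton whose letters are its elements, and a finite monoid is regarded as acting on itself. A semigroup \emph{divides} another one if it is a quotient of a subsemigroup of it.

\begin{defi}
Let $f:X\to T(X\times A)$. We think of $(y,a)$ as the variable $y$ \emph{tagged} by $a$. Let $f^\circ:X\to TX$ be obtained by erasing the tags. Let $f^Q$ be the system on $X\times Q$ in which $f^Q(x,q)$ is $f(x)$ with every $(y,a)$ replaced by $(y,qa)$. The \emph{identity of $Q$} is
\[
\Gamma(Q):\qquad (f^Q)^\dagger(x,q)=(f^\circ)^\dagger(x)\quad\text{for all }X,\ f,\ x\text{ and }q .
\]
\end{defi}

This is the vector form of the case $X=1$. It is a consequence of (F), hence valid.

\begin{exa}
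The \emph{flip-flop} is the monoid $U=\{1,a,b\}$ of the identity and the two constant maps on two states. The identity of this two-state automaton says that both components of the solution of
\[
x=f(x,x,y),\qquad y=f(y,x,y)
\]
equal the solution of $x=f(x,x,x)$. By Remark~\ref{r:kr}(b) below it is equivalent to $\Gamma(U)$.
\end{exa}

\begin{defi}\hfill
\begin{enumerate}
\item An automaton $Q$ \emph{simulates} a possibly partial automaton $Q'$ if there are a map $h$ from the letters of $Q'$ to those of $Q$ and a partial surjection $\psi$ from $Q$ to $Q'$ such that $\psi(q\,h(a))=\psi(q)a$ whenever the right-hand side is defined.
\item Let $Q_1$ and $Q_2$ have the alphabets $A_1$ and $A_2$. Their \emph{cascade} along $\alpha:Q_1\times A_1\to A_2$ is the automaton $Q_1\times Q_2$ over $A_1$ with $(q_1,q_2)a=(q_1a,q_2\,\alpha(q_1,a))$.
\item For a class $\N$ of finite monoids, $\Wr(\N)$ is the least class of automata which contains $\N$ and all \emph{trivial} automata (all letters act as the identity) and is closed under cascades and under passing to simulated automata.
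\item The \emph{primes} are $U$ and the nontrivial finite simple groups.
\end{enumerate}
\end{defi}

\begin{rem}\label{r:kr}
We use the following standard facts, see \cite{eil}.
\begin{enumerate}
\item $\Wr(\N)$ consists of the automata simulated by iterated wreath products of members of $\N$ and trivial transformation monoids. Hence it is closed under adding letters that act as given, possibly empty, words. A monoid lies in $\Wr(\N)$ iff it divides an iterated wreath product of members of $\N$.
\item If $Q$ is a transformation monoid with the monoid $N$, then $Q\in\Wr(\{N\})$, and a direct power of $Q$ simulates every monoid dividing $N$.
\item \emph{The Krohn--Rhodes Theorem} \cite{kr}. Every automaton $Q$ lies in $\Wr(\N)$, where $\N$ consists of $U$ and the simple groups dividing $\Sg(Q)$. And for any class $\N$, a prime lies in $\Wr(\N)$ only if it divides a member of $\N$.
\end{enumerate}
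\end{rem}

\begin{lem}\label{l:closure}
In an elimination theory, the class of automata $Q$ for which $\Gamma(Q)$ holds contains the trivial automata and is closed under cascades and simulation.
\end{lem}

\begin{proof}
If $Q$ is trivial, then $f^Q$ is a disjoint union of copies of $f^\circ$.

For a cascade $Q$ of $Q_1$ and $Q_2$, define a tagged system $g$ on $X\times Q_1$: the term $g(x,q)$ is $f(x)$ with $(y,a)$ replaced by the variable $(y,qa)$ tagged by $\alpha(q,a)$. Then $g^\circ=f^{Q_1}$ and $g^{Q_2}=f^Q$. Now apply $\Gamma(Q_2)$ and $\Gamma(Q_1)$.

Let $Q$ simulate $Q'$ via $h$ and $\psi$, and let $f$ be tagged by letters of $Q'$. Obtain $g_1$ on $X$ by replacing every tag $a$ by $h(a)$. Obtain $g_2$ on $X\times Q'$ by letting $g_2(x,q')$ be $f(x)$ with $(y,a)$ replaced by $(y,q'a)$ tagged by $h(a)$. Then $g_1^\circ=f^\circ$ and $g_2^\circ=f^{Q'}$. For $q$ ranging over the domain of $\psi$, the variables $(x,q)$ of $g_1^Q$ and the variables $((x,\psi q),q)$ of $g_2^Q$ form isomorphic subsystems. Applying $\Gamma(Q)$ to both we get
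\[
(f^{Q'})^\dagger(x,\psi q)=(g_2^Q)^\dagger((x,\psi q),q)=(g_1^Q)^\dagger(x,q)=(f^\circ)^\dagger(x).\qedhere
\]
\end{proof}

\begin{thm}\label{t:complete}
The identities $\Gamma(P)$, where $P$ ranges over the primes, form a complete set.
\end{thm}

\begin{proof}
Let an elimination theory $T$ satisfy them. By Lemma~\ref{l:closure} and the Krohn--Rhodes Theorem it satisfies all $\Gamma(Q)$. Let $\lambda:H_\Sigma\to T$ be an interpretation of a finite signature. We verify \eqref{eq:flat} for a homomorphism $h:(Z,z)\to(Z',z')$ with $Z\ne\emptyset$.

Let $A=\{1,\dots,m\}$, where $m$ bounds the arities. Make $Z$ an automaton by letting $xi$ be the $i$-th argument of $z(x)$ if there is one, and $x$ otherwise. Let $f$ be the system $\lambda_{Z'}\cdot z'$ with the $i$-th argument of every symbol tagged by $i$. The variables $(hx,x)$ form a subsystem of $f^Z$ isomorphic to $\lambda_Z\cdot z$. So $\Gamma(Z)$ yields \eqref{eq:flat}.

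By Proposition~\ref{p:free}, $\lambda$ extends to a morphism $M_{H_\Sigma}\to T$. Hence every valid identity over $\Sigma$ holds under $\lambda$, by Remark~\ref{r:valid}.
\end{proof}

\section{Test Theories}

To prove that an identity does \emph{not} follow from others we need non-functorial elimination theories. We construct a family of them. Each has two closed terms, and its dagger tests the strongly connected components of a system.

\begin{defi}
Fix a finite nonempty alphabet $Z$.
\begin{enumerate}
\item A \emph{component} is a finite, strongly connected partial automaton over $Z$ with at least one transition. The components \emph{of} an automaton are its classes of mutually reachable states that contain a transition, with the transitions leaving the class left undefined.
\item A \emph{covering} $\varphi:C\to C'$ of components is a map such that $cz$ is defined iff $\varphi(c)z$ is, and then $\varphi(cz)=\varphi(c)z$. It has \emph{delay $m$} if $\varphi(c)=\varphi(d)$ implies $cw=dw$ for all words $w$ of length $m$ for which $cw$ is defined.
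\item A class $\C$ of components is \emph{admissible} if it contains the total one-state automaton and, for every covering $C\to C'$,
\[
C\in\C\ \text{ implies }\ C'\in\C,
\]
the converse being true whenever the covering has finite delay.
\end{enumerate}
\end{defi}

\begin{rem}\label{r:lift}
If $\varphi:Q\to Q'$ is a surjective homomorphism of automata, then every component $C'$ of $Q'$ is covered by a component of $Q$. Indeed, choose a state of $\varphi^{-1}C'$ from which the fewest states of $\varphi^{-1}C'$ are reachable. Those states form the required component.
\end{rem}

\begin{construction}
Let $B$ be the theory of a $Z$-ary operation $\sigma$ and constants $0$ and $\top$, subject to
\[
\sigma(0,\dots,0)=0\qquad\text{and}\qquad\sigma(\dots,\top,\dots)=\top .
\]
A term $t\ne\top$ in $BX$ is determined by the positions of its variables. So it is a finite partial map from $Z^*$ to $X$ with a prefix-free domain. The only closed terms are $\top$ and the empty map $0$.

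A system $e$ with no right-hand side equal to $\top$ defines an action of $Z$ on $BX\setminus\{\top\}$:
\begin{enumerate}
\item If $t$ is not a variable, then $tz$ is its $z$-th argument, the map $v\mapsto t(zv)$. In particular $0z=0$.
\item For a variable $x$ follow the sequence $x,e(x),e(e(x)),\dots$ to its first member $t$ that is not a variable, and put $xz=tz$. If there is no such member, put $xz=0$.
\end{enumerate}
Thus $x$ and $e(x)$ have the same successors. The states reachable from $t$ form a finite automaton $\Aut(e,t)$.

We say that $x$ \emph{depends on} itself and on everything that the variables of $e(x)$ depend on. Given an admissible class $\C$, we define
\[
e^\dagger(x)=0
\]
if $x$ depends on no variable with the right-hand side $\top$ and all components of $\Aut(e,x)$ lie in $\C$. (Here $e$ is restricted to the variables on which $x$ depends.) Otherwise $e^\dagger(x)=\top$. We denote $B$ with this operation by $B_\C$.
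\end{construction}

\begin{prop}\label{p:test}
$B_\C$ is an elimination theory.
\end{prop}

\begin{proof}
(1) Every component of $\Aut(e,t)$ is reached by arbitrarily long words, and a long word takes $t$ either through one of its variables or to $0$. Hence, apart from $\{0\}\in\C$, the components of $\Aut(e,t)$ are those of the automata $\Aut(e,y)$ for $y$ occurring in $t$. Applied to $t=e(x)$ this gives the fixpoint identity. The law (R) is clear, and so is the fact that subsystems keep their solutions.

(2) We treat (E) and (C) together. Let $e=[f,g]$ be a system on $X+Y$. Put $\theta=g$ in the first case and $\theta=g^\dagger$ in the second, and let $\bar e=f\sub\theta$. We must prove $e^\dagger(x)=\bar e^\dagger(x)$ for $x\in X$.

If $x$ depends in $e$ on a variable with the right-hand side $\top$, or on some $y\in Y$ with $\theta(y)=\top$, then both values are $\top$. Otherwise we discard the variables on which $x$ does not depend. Then $\top$ occurs in none of $e$, $\theta$ and $\bar e$, and we define
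\[
\varphi:\Aut(e,x)\to\Aut(\bar e,x),\qquad\varphi(t)=t\sub\theta .
\]
This is a surjective homomorphism. Indeed, $\varphi(tz)=\varphi(t)z$ is clear if $t$ is not a variable. For a variable $v$, the states $\varphi(v)$ and $\varphi(e(v))$ have the same successors, because $\varphi(e(v))=\bar e(v)$ for $v\in X$ and $\varphi(e(v))=\varphi(v)$ for $v\in Y$. So the equation follows by induction if the sequence $v,e(v),\dots$ leaves the variables. If it does not, then the corresponding sequence of $\varphi(v)$ in $\bar e$ consists of variables or ends in $0$, and both sides are $0$.

(3) Let $m$ exceed the depth of all states of $\Aut(\bar e,x)$. We claim that
\begin{equation}\label{eq:merge}
\varphi(s)=\varphi(t),\quad|w|\ge m,\quad\varphi(s)w\ne0\qquad\text{imply}\qquad sw=tw .
\end{equation}
Indeed, we can write $w=uzv$ with $z\in Z$ so that $\varphi(s)$ has a variable $x'$ at the position $u$. Either $s$ has $x'$ at that position, or $u=u_1u_2$ where $s$ has some $y\in Y$ at $u_1$ and $\theta(y)=e(y)$ has $x'$ at $u_2$. In both cases $suz=x'z$. The same applies to $t$.

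(4) Let $C$ be a component of $\Aut(e,x)$, and let $C'$ be the component containing $\varphi(C)$.

If $C'=\{0\}$, then the states of $C$ contain only variables $y\in Y$ with $\theta(y)=0$. These have $e^\dagger(y)=0$, so $C\in\C$ by (1).

Otherwise $\varphi:C\to C'$ is a covering. To see this let $c\in C$ and $\varphi(c)z\in C'$. Choose $v$ with $\varphi(c)zv=\varphi(c)$, and $w$ of length at least $m$ with $cw=c$. Then $czvw=cw=c$ by \eqref{eq:merge}, so $cz\in C$. By \eqref{eq:merge} again, the covering has delay $m$.

Consequently, if all components of $\Aut(\bar e,x)$ lie in $\C$, so do those of $\Aut(e,x)$. The converse holds by Remark~\ref{r:lift}.
\end{proof}

\section{Complete Sets of Identities}

We use the test theories twice. First we prove that, for monoid identities, nothing can be derived beyond what Lemma~\ref{l:closure} provides. Then we characterize all complete sets of identities.

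\begin{thm}\label{t:wreath}
Let $\N$ be a class of finite monoids, and let $Q$ be an automaton in which some letter acts as the identity. Then $\Gamma(Q)$ follows from $\{\Gamma(N):N\in\N\}$ iff $Q\in\Wr(\N)$. In particular, the identity of a monoid follows iff that monoid divides an iterated wreath product of members of $\N$.
\end{thm}

\begin{proof}
Sufficiency is Lemma~\ref{l:closure}. For necessity let $Z$ be the alphabet of $Q$ and $1\in Z$ the identity letter. We speak of the \emph{group case} if all members of $\N$ are groups. The \emph{register} $Z^n$ is the automaton that stores the last $n$ letters read.

Let $\C$ consist of the components that are simulated, with $h=\mathrm{id}_Z$, by a cascade of some register $Z^n$ and some $D\in\Wr(\N)$. In the group case we require in addition that they be total.

(1) \emph{$\C$ is admissible.} Coverings preserve and reflect totality, and a simulation followed by a covering is a simulation. Let $C\to C'$ have delay $m$, and let a cascade of $Z^n$ and $D$ simulate $C'$ via $\psi$. Form the cascade of $Z^{n+m}$ and $D$ in which $D$ receives the same input $m$ steps later. Send its state $(uv,d)$, where $|v|=m$, to $cv$, where $c$ is any state over $\psi(u,d)$, provided that this is defined. The result does not depend on $c$, and every state of $C$ has the form $cv$. So we have a simulation of $C$.

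(2) \emph{If the components of an automaton lie in $\C$, so do those of its cascades with any $N\in\N$.} Such a component $C$ projects into a component $C'$ of the given automaton. If a cascade of $Z^n$ and $D$ simulates $C'$ via $\psi$, append $N$ to it, computing the input of $N$ through $\psi$. The result simulates $C$, and it is a cascade of $Z^n$ and a member of $\Wr(\N)$. In the group case $C$ is total. Indeed, every word extends to a loop in $C'$, and a power of this loop acts trivially on the group $N$.

(3) \emph{$B_\C$ satisfies $\Gamma(N)$ for $N\in\N$.} Let $f:X\to B(X\times N)$. Let $e$ be the system on $V=X+X\times N$ with the equations $x=f(x)$ and $(y,a)=y$. For $t\in BV$ and $q\in N$ let $t_q$ be $t$ with every variable $v$ replaced by $(v,q)$. Let $\tilde e$ be the system on $V\times N$ with the equations
\[
(x,q)=f(x)_q,\qquad((y,a),q)=(y,qa).
\]
Elimination turns $e$ into $f^\circ$ and $\tilde e$ into $f^N$. So we have to prove $\tilde e^\dagger(x,q)=e^\dagger(x)$. One of the two variables depends on a right-hand side $\top$ iff the other does, and we assume that neither does.

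For a state $t$ let $\alpha(t)$ be the product of the tags met in the sequence $t,e(t),\dots$ before its first non-variable member, or the unit if there is no such member. Then $t_qz=(tz)_{q\alpha(t)}$. Hence $\Aut(\tilde e,(x,q))$ is a homomorphic image of a subautomaton of a cascade of $\Aut(e,x)$ and $N$. It also maps homomorphically onto $\Aut(e,x)$. The claim follows from (2) and Remark~\ref{r:lift}.

(4) Suppose that $\Gamma(Q)$ follows. Then it holds in $B_\C$ for $f=\sigma$. The solution of $x=\sigma(x,\dots,x)$ is $0$, and $\Aut(\sigma^Q,q)$ is the part of $Q$ reachable from $q$. So every component $C$ of $Q$ lies in $\C$. In a cascade of $Z^n$ and $D$ simulating $C$, the states $(1^n,d)$ already represent all of $C$, and the word $z1^n$ acts on them as a word of $D$. By Remark~\ref{r:kr}(a), $C$ is therefore simulated by a member of $\Wr(\N)$.

(5) Because of the letter $1$, every state of $Q$ lies in a component. In the group case $Q$ is the disjoint union of its total components. So it is simulated by their product with a trivial automaton, and $Q\in\Wr(\N)$.

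Otherwise some member of $\N$ has an idempotent other than its unit, so the multiplicative monoid $\{1,0\}$ lies in $\Wr(\N)$. Number the components $C_1,\dots,C_r$ so that no transition decreases the index. Let $Q_i$ have the states $C_1\cup\dots\cup C_i\cup\{*\}$, with the sink $*$ replacing all later components. We prove $Q_i\in\Wr(\N)$ by induction, the case $Q_0=\{*\}$ being clear.

Let $D\in\Wr(\N)$ simulate $C_i$ via $h$ and $\psi$, and fix $d_0$ in the domain of $\psi$. We form a cascade of $Q_{i-1}$, $D$ and $\{1,0\}$ in which
\[
(q,d_0,1)\text{ represents }q\ne*,\qquad(*,d,1)\text{ represents }\psi(d),\qquad(*,d,0)\text{ represents }* .
\]
On the letter $z$, the automaton $D$ receives $h(z)$ if the first coordinate is $*$. If the first coordinate is $q\ne*$ and $qz\in C_i$ in $Q$, it receives $h(w)$ for a word $w$ with $\psi(d_0)w=qz$. Otherwise it receives the empty word. The last coordinate is multiplied by $0$ when the state described by the first two moves to a later component. This cascade simulates $Q_i$. Finally, $Q$ is a subautomaton of $Q_r$.
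\end{proof}

\begin{cor}\label{c:primes}\hfill
\begin{enumerate}
\item $\{\Gamma(N):N\in\N\}$ is complete iff every prime divides a member of $\N$.
\item $\Gamma(U)$ does not follow from the identities of all finite groups.
\item No finite set of identities is complete.
\end{enumerate}
\end{cor}

Indeed, (a) and (b) follow from Theorem~\ref{t:complete} and Remark~\ref{r:kr}(c). For (c), finitely many valid identities follow, by compactness, from finitely many $\Gamma(P)$, and these are not complete by (a).

For identities of arbitrary shape we need to locate a prime inside an automaton.

\begin{defi}
Let $P$ be a prime. A \emph{$P$-core} of a possibly partial automaton is a pair $(K,W)$, where $K$ is a set of states and $W$ is a finite set of nonempty words mapping $K$ into $K$, such that the induced maps form a transitive transformation monoid on $K$, containing $\mathrm{id}_K$, which is divisible by $P$.
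\end{defi}

A core has at least two states and lies in one component.

\begin{lem}\label{l:core}
Let $Q$ and $Q'$ be automata over the same alphabet such that $P$ divides $\Sg(Q)$ but not $\Sg(Q')$. Then $Q$ has a $P$-core $(K,W)$ with a word $w_0\in W$ such that $q'w_0w=q'w_0$ for all $q'\in Q'$ and $w\in W$. In particular, an automaton has a $P$-core iff $P$ divides its semigroup.
\end{lem}

\begin{proof}
The semigroup $S$ of the disjoint union of $Q$ and $Q'$ is divisible by $P$, and it embeds in $\Sg(Q)\times\Sg(Q')$.

(a) Let $P$ be a simple group. It divides a subgroup $G$ of $S$, with unit $i$ say. It does not divide the image of $G$ in $\Sg(Q')$, so it divides the kernel $N$. The group $N$ acts faithfully on $Qi$, hence it embeds in the product of the groups it induces on its orbits. So $P$ divides the group induced on some orbit $K$. Let $W$ represent the elements of $N$, with $w_0$ representing $i$.

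(b) Let $P=U$, and let a subsemigroup $S_0$ map onto $U$. We recall why $U$ embeds in $S$. Choose an idempotent $i$ over $1$. The minimal ideal of $iS_0i$ maps onto $\{a,b\}$. In it choose an idempotent $\bar a$ over $a$ and an element $s$ over $b$, and let $\bar b$ be the idempotent power of $\bar as$. The idempotents $\bar a$ and $\bar b$ generate the same minimal right ideal. So $\bar a\bar b=\bar b$ and $\bar b\bar a=\bar a$, that is, $\{i,\bar a,\bar b\}\cong U$.

Every non-injective homomorphism on $U$ identifies $a$ and $b$. Hence $\bar a$ and $\bar b$ agree on $Q'$, and so $q\bar a\ne q\bar b$ for some $q\in Q$. Put $K=\{q\bar a,q\bar b\}$, and let $W$ represent $i,\bar a,\bar b$, with $w_0$ representing $\bar a$.

For the last statement take a one-state automaton $Q'$.
\end{proof}

\begin{nota}
For a prime $P$ put $Z=P$, and let $\C$ consist of the components without a $P$-core. We write $B_P$ for $B_\C$.

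This class is admissible. Indeed, let $\varphi:C\to C'$ be a covering. If $(K,W)$ is a core of $C'$, then $\varphi^{-1}K$ is an automaton over $W$ whose semigroup is divisible by $P$, so $C$ has a core by Lemma~\ref{l:core}. If $(K,W)$ is a core of $C$ and $\varphi$ has finite delay, then $\varphi$ is injective on $K$, since arbitrarily long words fix $K$ pointwise. So $(\varphi K,W)$ is a core of $C'$.

Thus, for a system of $B_P$ without $\top$, we have $e^\dagger(x)=\top$ iff $P$ divides $\Sg(\Aut(e,x))$.
\end{nota}

\begin{thm}\label{t:split}
Let $E$ be any set of valid identities and $P$ a prime. Then $\Gamma(P)$ follows from $E$ iff $B_P$ does not satisfy $E$ in vector form. Consequently, $E$ is complete iff none of the theories $B_P$ satisfies $E$ in vector form.
\end{thm}

\begin{proof}
In $B_P$ the system $\sigma^P$ has the solution $\top$ at the unit of $P$, whereas $x=\sigma(x,\dots,x)$ has the solution $0$. So $\Gamma(P)$ fails in $B_P$, which proves one implication.

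For the other one, let $\mathcal V$ be the class of elimination theories satisfying $E$ in vector form. It is closed under matrix powers. Suppose $B_P\notin\mathcal V$. Then some valid identity holds in $\mathcal V$ and fails in $B_P$.

(1) \emph{We reduce this identity to a pair of automata.} As just seen, $0$ and $\top$ are values of expressions in $\sigma$, and hence so are all terms of $B_P$. After a substitution we may thus assume that $\sigma$ is the only symbol in the identity, that each side denotes a single term in variables $Y$, and that the identity fails when $\sigma$ is interpreted by itself.

In all elimination theories, every expression equals one of the form $t\sub{e^\dagger}$, where $t$ and $e$ consist of finite $\sigma$-terms. This follows by induction from (C): for substitution and tupling put the systems side by side, and for the dagger join $t$ and $e$ into one system. By validity the two sides have the variables of $Y$ at the same positions. So their values in $B_P$ can differ only if exactly one of them is $\top$.

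On each side add the equations $y=y$ for $y\in Y$ and an equation $x_0=t$. By (E) we may then introduce variables for subterms and remove equations between distinct variables. We obtain systems $e$ and $\bar e$ with variables $x_0$ and $\bar x_0$ such that every equation has one of the forms
\[
x=\sigma(\text{variables})\qquad\text{or}\qquad x=x,
\]
and such that the identity
\begin{equation}\label{eq:pair}
e^\dagger(x_0)=\bar e^\dagger(\bar x_0)
\end{equation}
is valid, holds in $\mathcal V$, and reads $\top=0$ in $B_P$. Call a state \emph{live} if it is a variable with an equation of the first form. All other states have only the successor $0$. Validity means that $x_0v$ is live iff $\bar x_0v$ is, for every word $v$.

Lemma~\ref{l:core}, applied to $\Aut(e,x_0)$ and $\Aut(\bar e,\bar x_0)$, yields $(K,W)$ and $w_0$. The states of $K$ are live. Fix $k\in K$. By transitivity $k=x_0u$ for a word $u$ ending in $w_0w$ with $w\in W$. The state $\bar k=\bar x_0u$ is live and fixed by all words of $W$.

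(2) \emph{We extract the core by interpreting $\sigma$ in a matrix power.} (Auxiliary coordinates are used in a similar way in \cite{e17}.) Let $T\in\mathcal V$ and $f\in TW$. Let $I$ be the set of all suffixes of $u$ and of the words in $W$, including the empty word $\varepsilon$. Interpret $\sigma$ by the following element of $T^{[I]}Z=(T(I\times Z))^I$. Its coordinate $zv$ is the variable $(v,z)$. Its coordinate $\varepsilon$ is $f$ with every variable $zv\in W$ replaced by $(v,z)$. The equation of a live variable $x$ then becomes the family of equations
\[
(zv,x)=(v,xz),\qquad\qquad(\varepsilon,x)=f\big((v,xz)\big)_{zv\in W}
\]
in $T$. The variables $(v,x)$ with $xv\in K$ form a subsystem containing $(u,x_0)$. Eliminating those with $v\ne\varepsilon$ leaves
\[
(\varepsilon,x)=f\big((\varepsilon,xw)\big)_{w\in W}\qquad(x\in K).
\]
This is $f^K$, where $K$ is regarded as an automaton over $W$. So the coordinate $u$ of the left-hand side of \eqref{eq:pair} is $(f^K)^\dagger(k)$. The same computation with $\{\bar k\}$ in place of $K$ shows that the coordinate $u$ of the right-hand side is $(f^\circ)^\dagger$. These are equal since $T^{[I]}\in\mathcal V$.

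As $k$, $f$ and $T$ were arbitrary and $\mathcal V$ is closed under matrix powers, $\Gamma(K)$ holds in $\mathcal V$. By Remark~\ref{r:kr}(b) and Lemma~\ref{l:closure}, so does $\Gamma(P)$. The last statement of the theorem now follows from Theorem~\ref{t:complete}.
\end{proof}

\section{Conway Theories and Elgot Theories}

We finally determine when parameters can be added to a given dagger. A \emph{Conway theory} \cite{be} has a dagger taking $X\to T(X+Y)$ to $X\to TY$. Written as $\mu x.f(x,y)$, with $x$ and $y$ tuples, it is required to commute with substitution for $y$ and to satisfy the double dagger and composition identities
\[
\mu x.\mu x'.f(x,x',y)=\mu x.f(x,x,y),\qquad
\mu x.f(g(x,y),y)=f(\mu z.g(f(z,y),y),y).
\]
Conway theories satisfy the Beki\'c identity, hence (E) and (C), as well as (R). They satisfy $\Gamma(U)$ because no simple group divides $U$, see \cite[Theorem~16.1]{e99}. The \emph{iteration theories} are the Conway theories satisfying $\Gamma(G)$ with parameters for all finite groups $G$ \cite{e99}. The \emph{Elgot theories} are those satisfying functoriality with parameters \cite{amv11}.

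\begin{defi}
The dagger of a theory $T$ \emph{comes from} a Conway theory $\overline T$ if there is a monad morphism $T\to\overline T$ which preserves the solutions of systems and is bijective on closed terms.
\end{defi}

One cannot demand injectivity on all terms. The theory of groups has just one closed term, so it is a Bloom monad in a unique way. But a solution of $x=x\cdot y$ with the parameter $y$ forces $y=1$.

For an automaton $Q$ over $A$, let $Q^+$ be obtained by adding an identity letter $1$ and, for every state $q$, a letter acting as the constant $q$.

\begin{lem}\label{l:copy}
Let an elimination theory satisfy $\Gamma(Q^+)$, and let
\[
c:V\to T(V+D\times Q),\qquad d:D\to T(V+D\times(A+\{1\})).
\]
Form the system on $V+D\times Q$ in which $v$ has the right-hand side $c(v)$, and $(x,q)$ has $d(x)$ with every $(y,a)$ replaced by $(y,qa)$. Then every variable has the same solution as its image in the system on $V+D$ obtained by erasing all second coordinates.
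\end{lem}

\begin{proof}
Fix $q_0\in Q$. Tag all occurrences of variables from $V$ by the constant letter $q_0$, and read $(y,q)$ in $c$ as $y$ tagged by the constant letter $q$. We get a tagged system $f$ on $V+D$. The smaller system is $f^\circ$, and the larger one is the subsystem $V\times\{q_0\}+D\times Q$ of $f^{Q^+}$.
\end{proof}

If $Q$ has two states and no letters, then $Q^+$ is the flip-flop. So $\Gamma(U)$ allows us to \emph{duplicate} any part $D$ of a system and to let the remaining equations refer to either copy.

\begin{thm}\label{t:conway}
The dagger of a theory $T$ comes from a Conway theory iff $T$ is an elimination theory satisfying $\Gamma(U)$. The Conway theory can be chosen to satisfy, with parameters, every group identity $\Gamma(G)$ that holds in $T$. In particular, the dagger comes from an iteration theory iff $T$ satisfies all valid identities.
\end{thm}

\begin{proof}
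The laws (R), (E), (C) and $\Gamma(Q)$ are equations between closed terms, so they pass from $\overline T$ to $T$. With Theorem~\ref{t:complete} this proves necessity in both statements. For sufficiency we use flowchart schemes, as in \cite{be}, and identify those that no system can distinguish.

(1) A \emph{scheme} from $X$ to $Y$ is a map
\[
d:X+Z\to T(X+Z+Y)
\]
with $X$, $Y$ and $Z$ finite. We call the variables in $X$, $Y$ and $Z$ \emph{outputs}, \emph{inputs} and \emph{hidden}, respectively. A \emph{context} is a map $c:Y+W\to T(X+Y+W)$ with $W$ finite. Together with $d$ it forms a system. Two schemes from $X$ to $Y$ are \emph{equivalent} if, in every context, they give the same solution on $X+Y+W$. The following changes lead to equivalent schemes:
\begin{enumerate}[label=(\roman*)]
\item renaming or eliminating hidden variables, and merging an output $x$ having the equation $x=z$ with the hidden variable $z$, by (R) and (E);
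\item deleting a set of hidden variables not used by the other equations, by (C);
\item duplicating a part of the scheme, by Lemma~\ref{l:copy}.
\end{enumerate}

(2) Every map $X\to TY$ is a scheme without hidden variables. The \emph{composite} of schemes from $X$ to $Y$ and from $Y$ to $Y'$ is their union, with $Y$ hidden. The \emph{tupling} of schemes from $X_1$ and from $X_2$ to $Y$ is their union, disjoint except for $Y$. The \emph{dagger} of a scheme from $X$ to $X'+Y$, where $X'$ is a copy of $X$, is obtained by adding the equations $x'=x$ and hiding $X'$. These operations respect equivalence. Indeed, a context for the compound scheme, together with all equations outside one constituent, is a context for that constituent.

Composition is associative, and by (i) the maps $\eta_X$ are units. So the equivalence classes form a category. By (ii) the empty set is initial, and a tupling restricts to its two constituents. The tupling of the restrictions of a scheme $d$ to $X_1$ and $X_2$ consists of two copies of $d$, so it is equivalent to $d$ by (iii). Thus disjoint unions are coproducts, and we have a theory $\overline T$. By (i), the assignment $T\to\overline T$ is a morphism of theories.

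(3) \emph{$\overline T$ is a Conway theory.} Substituting for the parameters before or after taking the dagger gives the same scheme up to (i). The same is true of the two sides of the double dagger identity. The left-hand side of the composition identity consists of the schemes $f$ and $g$ connected in a loop. The right-hand side consists of the same loop and a second copy of $f$, which has the same inputs as the first and provides the outputs. They are equivalent by (iii).

(4) By (C), a scheme without inputs is equivalent to the tuple of closed terms solving it. So $T\to\overline T$ preserves solutions of systems and is surjective on closed terms. The empty context shows that it is injective on them.

(5) Let $\Gamma(G)$ hold in $T$. Every simple group dividing $\Sg(G^+)$ divides $G$, so $\Gamma(G^+)$ holds by Remark~\ref{r:kr} and Lemma~\ref{l:closure}. Let $d$ be a scheme from $X$ to $X\times G+Y$. One side of the group identity with parameters consists of copies $d_q$, for $q\in G$, with the input $(x,a)$ of $d_q$ connected to the output $x$ of $d_{qa}$. The other side consists of a single copy, with $(x,a)$ connected to $x$. In any context they have the same solution by Lemma~\ref{l:copy}, where $V=Y+W$ and $D$ consists of the outputs and hidden variables of $d$.
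\end{proof}

\begin{cor}
The dagger of every Bloom monad on $\Set$ comes from an iteration theory. And there is an elimination theory satisfying all group identities whose dagger comes from no Conway theory.
\end{cor}

Indeed, use Theorem~\ref{t:bloom} and Corollary~\ref{c:primes}(b). In contrast to the identities, functoriality cannot always be carried over to parameters.

\begin{thm}\label{t:elgot}
There is a Bloom monad on $\Set$ with two closed terms which are identified by every morphism into an Elgot theory.
\end{thm}

\begin{proof}
(1) Let $S$ be the theory with operations $a,b,p,q$ and constants $0,\top$ in which every operation yields $0$ if all its arguments are $0$, yields $\top$ if some argument is $\top$, and
\[
a(z,x,x)=p(q(z,x)),\qquad b(z,x,x)=q(p(z),x).
\]
Read from left to right these rules terminate, and all critical pairs reduce to $0$ or to $\top$. We identify terms with their normal forms. For terms without $\top$, rewriting preserves the set of variables, and every step creates $q$ or $0$. Hence
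\begin{equation}\label{eq:normal}
\text{a term whose normal form contains none of $q,0,\top$ is itself normal.}
\end{equation}

Introduce sorts $1,2,3$ by declaring
\[
a:1\times1\times2\to1,\qquad p:3\to2,\qquad b:3\times1\times2\to3 .
\]
Well-sorted terms over $a,b,p$ are normal. Call a subsystem \emph{sorted} if its variables can be given sorts so that each right-hand side is a well-sorted term over $a,b,p$ of the sort of its variable, and there is no cycle of equations between variables. Put $e^\dagger(x)=\top$ if $x$ depends on a variable which has the right-hand side $\top$ or lies in a sorted subsystem, and $e^\dagger(x)=0$ otherwise. The fixpoint identity holds because well-sorted terms contain variables.

(2) \emph{The laws \textup{(E)} and \textup{(C)} hold.} As in Proposition~\ref{p:test} we may restrict to the variables on which a given $x$ depends, and assume that $\top$ occurs neither in the system nor in the substituted terms. In (E), a sorted subsystem of $[f,g]$ restricts to one of $f\sub g$, and each of its variables depends on a variable in $X$. Conversely, by \eqref{eq:normal} a sorted subsystem of $f\sub g$ extends to one of $[f,g]$: add the variables $y$ used by it, with the sort of $g(y)$. In (C) we have $g^\dagger=0$. So sorted subsystems of $[f,g]$ avoid $Y$, and by \eqref{eq:normal} those of $f\sub{g^\dagger}$ consist of equations in which $Y$ did not occur. They are therefore the same.

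(3) \emph{The law \textup{(F)} holds.} Let $Sh\cdot e=\bar e\cdot h$. Then $h$ preserves and lifts dependence, and $e(v)=\top$ iff $\bar e(hv)=\top$. By \eqref{eq:normal} the preimage of a sorted subsystem is sorted. To see that the image of a sorted subsystem $V$ is sorted, it suffices to prove that $h$ does not identify variables of $V$ of different sorts.

For large $n$ and $v\in V$ the term $e^n(v)$ is well-sorted and not a variable, and its renaming by $h$ rewrites to $\bar e^n(hv)$. Only the two displayed rules apply. They can change the head symbol only from $a$ to $p$ and from $b$ to $q$. So a variable of sort $3$ is not identified with one of sort $1$ or $2$. The rules also preserve the leftmost variable. That variable of $e^n(v)$ has sort $1$ if $v$ has sort $1$, and sort $3$ if $v$ has sort $2$. So the sorts $1$ and $2$ are not identified either. By Theorem~\ref{t:bloom}, $S$ is a Bloom monad.

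(4) The system
\[
x_1=a(x_1,x_1,x_2),\qquad x_2=p(x_3),\qquad x_3=b(x_3,x_1,x_2)
\]
is sorted, so its solution is $\top$. The equation $x=p(q(x,x))$ has the solution $0$. Now map $S$ into an Elgot theory, and there put
\[
F_1(x_1,x_2)=\mu z.a(z,x_1,x_2),\qquad F_2(x_1,x_2)=p(\mu z.b(z,x_1,x_2)).
\]
By the Beki\'c and double dagger identities, $x_1$ has the same solution in the above system as in the system $x_i=F_i(x_1,x_2)$, $i=1,2$. The composition identity yields
\[
F_1(x,x)=\mu z.p(q(z,x))=p(\mu z.q(p(z),x))=F_2(x,x).
\]
By functoriality that solution is $\mu x.\mu z.p(q(z,x))=\mu x.p(q(x,x))$. So $\top$ and $0$ have the same image.
\end{proof}

\section{Conclusions and Open Problems}

We have characterized Bloom monads, over all the base categories for which they were defined, by functoriality and the two cases of the Beki\'c identity that can be stated without parameters. Over sets, the counterpart of iteration theories is the variety of elimination theories satisfying the identities of the Krohn--Rhodes primes. Its axioms fall into three layers. Renaming, elimination and compositionality make deduction between monoid identities coincide with decomposition into wreath products. The flip-flop provides parameters. The simple groups provide the remaining identities of Domain Theory.

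Theorem~\ref{t:wreath} embeds the wreath-closed pseudovarieties of finite monoids, with their order reversed, into the varieties of elimination theories. We have not described the whole lattice of these varieties. A second problem is raised by Theorem~\ref{t:elgot}: which implications between terms without parameters characterize the Bloom monads whose dagger comes from an Elgot theory?

\end{document}
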